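\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\reg}{\mathsf{regret}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Additively Competitive Secretaries via Running Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Candidates with unknown values in $[0,1]$ arrive in random order, and an online
algorithm may hire one of them. Its \emph{regret} is the worst-case gap between
the largest value and the expected value of its hire. Mahdian, Mao, Sun, Wang, and
Wang showed that hiring the first best-so-far candidate above the threshold
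$\exp(-t/0.472)$ has regret at most $0.190$. Their proof reduces the problem to
five variables and finishes with a computer search.

We give a short proof of the same bound for the same curve, which can be checked
by hand. The hire is uniformly distributed among the best $K$ candidates, for a
random $K$ with an explicit law. The regret is therefore a weighted sum of the
decrements of a running average, and one potential function telescopes this sum.
\end{abstract}

\section{Introduction}

Stopping rules are usually judged by the fraction of the hindsight optimum that
they secure. When the values lie in a known range, one can ask instead how much
value they lose. Hill and Kertz \cite{HK81} studied this additive question for the
prophet inequality, and Mahdian, Mao, Sun, Wang, and Wang \cite{MMSWW26} recently
raised it for the secretary problem.

The main result of \cite{MMSWW26} concerns \emph{best-only pricing curves}. These
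algorithms stop at the first value that beats both a time-dependent threshold and
every earlier value. With the threshold $f(t)=\exp(-t/0.472)$, the regret is at
most $0.190$ \cite[Theorem~4.7]{MMSWW26}. The algorithm is simple, but its
analysis takes several stages. It computes selection probabilities by integration,
relaxes the resulting formula, and shows that the relaxation has a maximizer in
which all values from the fifth onward coincide. It then bounds five partial
derivatives and runs a recursive computer search over a five-dimensional cube.

Can one do without the search? There is little room for crude estimates, since the
regret of this curve exceeds $0.187$ (Example~\ref{ex:tight}). We show that a
direct argument is nevertheless accurate enough.

\subsection{Our Contribution}

We reprove the $0.190$ bound for the same algorithm and for all instances
(Theorem~\ref{thm:main}). The proof is self-contained, and it never needs to
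determine what a hardest instance looks like.

In Section~\ref{sec:warmup}, we observe that the algorithm picks a uniformly
random one of the top $K$ values, where $K$ is a random index. This symmetry gives
the exact regret without any integration:
\[
\reg(\vec x) ~=~ x_1\theta_1+\sum_{j=2}^n(1-\theta_j)^j\,(\bar x_{j-1}-\bar x_j).
\]
Here $\theta_j$ is the time at which the threshold falls to the $j$-th largest
value $x_j$, and $\bar x_j$ is the average of the top $j$ values.

In Section~\ref{sec:main}, we replace the exponential curve by one of its tangent
lines, and bound each term of the sum by the drop of an explicit potential. The
sum telescopes, and every variable except $\theta_1$ disappears. The remaining
one-variable inequality is settled by evaluating a function at two points and its
derivative at one. The only transcendental numbers that the proof needs with any
precision are $\ln 0.708$ and $\exp(0.282/0.472)$.

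\subsection{Further Related Works}

\paragraph{Regret Minimization for the Secretary Problem.}
The model, the algorithm, and the theorem are all due to \cite{MMSWW26}, whose
proof is the only earlier one that we know. Our regret formula is equivalent to
their Lemma~4.2; our contribution to it is the derivation by symmetry and the form
in terms of averages. That paper also gives lower bounds of $0.171$ for best-only
pricing curves and $0.152$ for all algorithms, which we do not revisit.

\paragraph{Best-Choice Problems.}
Stopping at a running maximum above a decreasing threshold goes back to Gilbert and
Mosteller \cite{GM66}. For fixed values in random order, the probability that such
a rule picks the maximum has a closed form, used by Nuti and Vondr\'ak \cite{NV23}
and restated in \cite[Proposition~2.1]{Li26}. Lemma~\ref{lem:uniform} describes the
entire law of the selected rank.

\paragraph{Inequalities for Running Averages.}
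Bounding each term of a series by the drop of a function of the running average is
the idea behind Elliott's proof of Hardy's inequality \cite{Ell26}; see
\cite{KMP06} for the history. We borrow this idea, with a potential designed for
the sum at hand.

\section{Preliminaries}
\label{sec:prelim}

An instance is a vector $\vec x$ with $1\ge x_1\ge\dots\ge x_n\ge 0$. The arrival
times $t_1,\dots,t_n$ are independent and uniform on $[0,1]$. An algorithm that
picks nothing receives $0$, and $\reg(\vec x)$ is $x_1$ minus the expected value
received. As in \cite{MMSWW26}, ties between values are broken independently of
the arrival times. We condition on the tie-breaking and index the values
accordingly, so that ``best so far'' means ``smallest index so far.''

\begin{algorithm}[tbh]
\caption{Best-Only Pricing Curve \cite{MMSWW26}}
\label{alg:bopc}
\For{each value $x_i$, in order of arrival}{
  \lIf{$x_i$ is the best so far and $x_i\ge f(t_i)$}{pick $x_i$ and stop}
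}
\end{algorithm}

Throughout, $f(t)=e^{-t/c}$ with $c=0.472$. A value below $f(1)$ never meets the
threshold and never blocks a value that does, so we may delete it. If this deletes
every value, the regret is $x_1<f(1)<e^{-2}<0.19$. We therefore assume that
\[
x_i=e^{-\theta_i/c},\qquad\text{where}\qquad 0\le\theta_1\le\dots\le\theta_n\le1 .
\]
Then $x_i$ meets the threshold exactly when $t_i\ge\theta_i$. For any sequence
$y_1,\dots,y_n$, we write $\bar y_k\coloneqq(y_1+\dots+y_k)/k$.

\section{Warm-up: The Rank of the Selected Value}
\label{sec:warmup}

Let $B_k$ be the event that $t_1,\dots,t_k$ are all at least $\theta_k$. Since the
$\theta_k$ are nondecreasing, $B_1\supseteq B_2\supseteq\dots\supseteq B_n$. Let
$K$ be the largest $k$ for which $B_k$ occurs, with $K=0$ if there is none. Thus
\begin{equation}\label{eq:tail}
\Pr[K\ge k]~=~\Pr[B_k]~=~(1-\theta_k)^k\qquad(1\le k\le n).
\end{equation}

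\begin{lemma}\label{lem:uniform}
If $K=0$, Algorithm~\ref{alg:bopc} picks nothing. Conditioned on $K=k\ge1$, the
index that it picks is uniform on $\{1,\dots,k\}$.
\end{lemma}

\begin{proof}
Call $i$ \emph{acceptable} if $\theta_i\le t_i=\min(t_1,\dots,t_i)$. The algorithm
picks the acceptable index that arrives first. If $i$ is acceptable, then $B_i$
occurs, and so $i\le K$. This settles the case $K=0$.

Now let $K=k\ge1$, and let $i$ be the first of $1,\dots,k$ to arrive. It is
acceptable because $t_i\ge\theta_k\ge\theta_i$. No index above $k$ is acceptable,
so the algorithm picks $i$. Finally, the event $\{K=k\}=B_k\setminus B_{k+1}$
(with $B_{n+1}=\varnothing$) is invariant under permutations of $t_1,\dots,t_k$.
Given this event, each of $1,\dots,k$ is equally likely to arrive first.
\end{proof}

By Lemma~\ref{lem:uniform} and \eqref{eq:tail},
\begin{equation}\label{eq:regret}
\reg(\vec x)~=~x_1\theta_1+\E\big[(x_1-\bar x_K)\,\mathbf 1_{K\ge1}\big].
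\end{equation}
Moreover, for any real numbers $y_1,\dots,y_n$, writing
$y_1-\bar y_K=\sum_{j=2}^K(\bar y_{j-1}-\bar y_j)$ gives
\begin{equation}\label{eq:sum}
\E\big[(y_1-\bar y_K)\,\mathbf 1_{K\ge1}\big]
~=~\sum_{j=2}^n(1-\theta_j)^j\,(\bar y_{j-1}-\bar y_j).
\end{equation}
Taking $y=x$ yields the formula in the introduction.

\begin{example}\label{ex:tight}
Let $x_1=1/2$ and $x_2=\dots=x_n=f(1/2)$. Then
$\bar x_{j-1}-\bar x_j=(x_1-x_2)/(j(j-1))$, and as $n\to\infty$ the regret tends to
\[
\frac{c\ln2}{2}+\Big(\frac12-e^{-1/(2c)}\Big)\cdot\frac{1-\ln2}{2}~>~0.187 .
\]
\end{example}

\section{Main Result: A Short Proof of the \texorpdfstring{$0.190$}{0.190} Bound}
\label{sec:main}

We will apply \eqref{eq:sum} to the numbers $y_j=1-\theta_j$, with $y_1$ raised by
the small constant
\[
\eps\coloneqq0.032 .
\]
Each term then has the form $u^j(v-v')$, where appending $u$ as the $j$-th entry
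of a sequence lowers its average from $v$ to $v'$. We first bound terms of this
form.

\subsection{A Potential for Running Averages}

\begin{definition}
For an integer $k\ge1$ and $0\le v<1+2/k$, let
\[
\Psi_k(v)~\coloneqq~\frac{4\,v^{k+2}}{9\,(k+1)\,(k+2-kv)}~\ge~0 .
\]
\end{definition}

To motivate this choice, note that $\Psi_{j-1}(v)$ is the sum of a geometric series
with first term $\frac{4v^{j+1}}{9j(j+1)}$ and ratio $\frac{j-1}{j+1}v$. The first
term bounds the largest possible value of $u^j(v-v')$. The ratio imitates the decay
of the terms $u^j/(j(j-1))$ that arise in Example~\ref{ex:tight}.

\begin{lemma}\label{lem:potential}
Let $j\ge2$ be an integer, let $0\le u\le v\le1+\eps/(j-1)$, and let
$v'=v-(v-u)/j$. Then
\[
u^j\,(v-v')~\le~\Psi_{j-1}(v)-\Psi_j(v').
\]
\end{lemma}

\begin{proof}
The case $v=0$ is trivial. Otherwise, write $u=(1-r)v$ with $r\in[0,1]$, so that
$v'=(1-r/j)v$. The denominators of the two potentials contain the factors
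\[
D\coloneqq j+1-(j-1)v~\ge~2-\eps
\qquad\text{and}\qquad
E\coloneqq j+2-jv+rv~\ge~D+1-v~\ge~2-2\eps .
\]
After multiplication by $9j(j+1)/(4v^{j+1})$, and since
$(j+1)/D=1+(j-1)v/D$, the claim becomes
\begin{equation}\label{eq:goal}
\underbrace{\frac94\,(j+1)\,r\,(1-r)^j}_{X}
~+~\underbrace{\frac{v\,j\,(1-r/j)^{j+2}}{E}-\frac{(j-1)v}{D}}_{Y}~\le~1 .
\end{equation}
For fixed $v$, both $X$ and $Y$ decrease in $r$ on $[1/(j+1),1]$. Hence we may
assume that $s\coloneqq(j+1)r$ lies in $[0,1]$. Put $w\coloneqq1-s$. We bound $X$
and $Y$ in terms of $w$ alone.

\medskip\noindent\textit{Bounding $X$.}
The function $2\ln(1-\frac s3)-j\ln(1-\frac s{j+1})$ vanishes at $s=0$ and has
derivative $\frac{(j-2)(1-s)}{(3-s)(j+1-s)}\ge0$. Thus $(1-r)^j\le(1-s/3)^2$, and
\[
X~\le~\frac{s(3-s)^2}{4}~=~1-\frac{3w^2+w^3}{4}.
\]
It remains to show that $4Y\le3w^2+w^3$.

\medskip\noindent\textit{Bounding $Y$.}
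Taylor's theorem and $\frac{j+2}{2j(j+1)}\le\frac13$ give
\[
j\Big(1-\frac rj\Big)^{j+2}~\le~j-(j+2)r+\frac{(j+1)(j+2)}{2j}\,r^2
~\le~j-r-\Big(s-\frac{s^2}{3}\Big).
\]
Expanding the definitions shows that $D(j-r)-(j-1)E=2-s$. As $D\ge1.95$, we obtain
\[
Y~\le~\frac{v}{DE}\Big(2-s-D\Big(s-\frac{s^2}{3}\Big)\Big)
~\le~\frac{v}{DE}\,\big(0.65w^2+1.65w-0.3\big).
\]
If the last factor is negative, we are done. Otherwise, we use
$\frac{4v}{DE}\le\frac{4\cdot1.032}{1.968\cdot1.936}<1.1$ to get
\begin{align*}
3w^2+w^3-4Y~&\ge~3w^2+w^3-1.1\,\big(0.65w^2+1.65w-0.3\big)\\
&=~w\,(w-0.3)^2+\big(2.885w^2-1.905w+0.33\big).
\end{align*}
The last quadratic is positive because $1.905^2<3.7<4\cdot2.885\cdot0.33$. This
proves \eqref{eq:goal}.
\end{proof}

\subsection{The Regret of the Exponential Curve}

Telescoping will leave us with the function
\[
g(\lambda)~\coloneqq~\frac32\,\Psi_1(\lambda)~=~\frac{\lambda^3}{3(3-\lambda)},
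\]
and with the following inequality, whose short proof is in
Appendix~\ref{app:calculus}.

\begin{lemma}\label{lem:calculus}
For every $\theta\in[0,1]$, we have $\theta+g(1+\eps-\theta)<0.19\,e^{\theta/c}$.
\end{lemma}

\begin{theorem}[{\cite[Theorem~4.7]{MMSWW26}}]\label{thm:main}
Algorithm~\ref{alg:bopc} with $f(t)=\exp(-t/0.472)$ satisfies
$\reg(\vec x)\le0.190$ on every instance $\vec x$.
\end{theorem}

\begin{proof}
The concave function $1-e^{-z/c}-\frac32z$ is largest where
$e^{-z/c}=\frac32c=0.708$. Since $\ln0.708<-0.345$, its maximum is
$0.292+0.708\ln0.708<0.048=\frac32\eps$. Therefore,
\begin{equation}\label{eq:tangent}
1-e^{-z/c}~\le~\tfrac32\,(z+\eps)\qquad\text{for all real }z .
\end{equation}
Let $y_1\coloneqq1+\eps-\theta_1$, and let $y_i\coloneqq1-\theta_i$ for $i\ge2$.
Taking $z=\theta_i-\theta_1$ in \eqref{eq:tangent} gives
$x_1-x_i\le\frac32x_1(y_1-y_i)$ for $i\ge2$, and this also holds for $i=1$.
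Averaging over $i\le k$, we get $x_1-\bar x_k\le\frac32x_1(y_1-\bar y_k)$ for every
$k$. By \eqref{eq:regret} and \eqref{eq:sum},
\[
\reg(\vec x)~\le~x_1\theta_1+\frac32\,x_1\sum_{j=2}^n y_j^{\,j}\,(\bar y_{j-1}-\bar y_j).
\]

The sequence $(y_i)$ is nonnegative and nonincreasing, and
$y_1+\dots+y_{j-1}\le j-1+\eps$. So Lemma~\ref{lem:potential} applies with
$u=y_j$, $v=\bar y_{j-1}$, and $v'=\bar y_j$, and the sum telescopes:
\[
\sum_{j=2}^n y_j^{\,j}\,(\bar y_{j-1}-\bar y_j)
~\le~\Psi_1(y_1)-\Psi_n(\bar y_n)~\le~\Psi_1(y_1).
\]
Since $x_1=e^{-\theta_1/c}$, Lemma~\ref{lem:calculus} now gives
\[
\reg(\vec x)~\le~e^{-\theta_1/c}\,\big(\theta_1+g(1+\eps-\theta_1)\big)~<~0.19 .
\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:calculus}}
\label{app:calculus}

\begin{proof}
Let $\Delta(\theta)\coloneqq0.19\,e^{\theta/c}-\theta-g(1.032-\theta)$. The power
series of $g$ has nonnegative coefficients and radius of convergence $3$. Hence
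$\Delta'''(\theta)=0.19\,c^{-3}e^{\theta/c}+g'''(1.032-\theta)>0$ on $[0,1]$.

Set $\theta_0\coloneqq0.282$. Let $p$ be the quadratic that matches $\Delta$ at $0$
and matches both $\Delta$ and $\Delta'$ at $\theta_0$. By the remainder formula for
Hermite interpolation (Rolle's theorem, applied three times), every
$\theta\in[0,1]$ has some $\xi\in[0,1]$ with
\[
\Delta(\theta)-p(\theta)~=~\tfrac16\,\Delta'''(\xi)\,\theta\,(\theta-\theta_0)^2~\ge~0 .
\]
So it suffices to show that $p$ is positive.

Write $p(\theta)=a_0+a_1(\theta-\theta_0)+a_2(\theta-\theta_0)^2$. We have
$1.032-\theta_0=\frac34$, $g(\frac34)=\frac1{16}$, $g'(\frac34)=\frac5{18}$, and
$1.8174<e^{\theta_0/c}<1.8176$. Therefore,
\begin{align*}
a_0&~=~0.19\,e^{\theta_0/c}-0.282-\tfrac1{16}~\in~(0.0008,\,0.0009),\\
a_1&~=~\tfrac{0.19}{0.472}\,e^{\theta_0/c}-1+\tfrac5{18}~\in~(0,\,0.01),\\
p(0)&~=~0.19-\tfrac{1.032^3}{5.904}~>~0.0038 .
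\end{align*}
It follows that $a_2=(p(0)-a_0+a_1\theta_0)/\theta_0^2>0.0029/0.08>0.036$. Thus
$4a_0a_2>10^{-4}>a_1^2$, and $p$ is positive everywhere.
\end{proof}

\end{document}
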